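\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EN}{\ensuremath{\mathrm{IHSB}_{-}}}
\newcommand{\EP}{\ensuremath{\mathrm{IHSB}_{+}}}
\newcommand{\HORN}{\ensuremath{\mathrm{HORN}}}
\newcommand{\EV}[1]{\ensuremath{\mathrm{EV}(#1)}}
\newcommand{\dEN}{d\text{-}\EN}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{Clause Covering Backdoors for QBF: a Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
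\maketitle

\begin{abstract}
A quantified Boolean formula (QBF) has a \emph{clause covering (CC) backdoor} of size $k$ if the clauses outside a fixed tractable class involve only $k$ variables. Eriksson et al.\ (KR 2026) classified the parameterized complexity of evaluating such formulas for all finite Boolean constraint languages except one family and its dual: $d$-\EN{} for $d\ge3$, which allows implications, unit clauses and negative clauses of arity at most $d$. We prove that every member of this family is fixed-parameter tractable (FPT). The dependence on $k$ is $2^{O(k\log k)}$ for $d=3$, $2^{O(k^2\log k)}$ for $d=4$, and $2^{2^{O(k)}}$ for $d\ge5$. Under the exponential-time hypothesis the first and last bounds are optimal, and the second is optimal up to the logarithm. This completes the dichotomy: for every finite Boolean constraint language, the problem is either FPT or PSPACE-complete already for $k\le5$.
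\end{abstract}

\section{Introduction}

Many satisfiability instances are easy because they lie close to a polynomial-time fragment. \emph{Backdoors} turn this observation into an algorithm: try all assignments to a few variables and solve what remains. For the PSPACE-complete problem of evaluating a \emph{quantified Boolean formula} (QBF), the prefix gets in the way, since a variable deep in the prefix cannot be assigned first. Samer and Szeider~\cite{SS} avoid this obstacle by closing the backdoor under variable dependencies. Without such a requirement, QBF remains PSPACE-hard even with a strong backdoor of constant size into 2-CNF, Horn or affine formulas~\cite{Strong}.

Eriksson, Lagerkvist, Ordyniak, Osipov, Panolan and Rychlicki~\cite{CC} recently found a stricter notion which gives \emph{fixed-parameter tractable} (FPT) algorithms for arbitrary prefixes.

\begin{definition}[\cite{CC}]
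Let $\cC$ be a class of conjunctive formulas, and let $\Phi=\cQ.(\phi_1\land\phi_2)$ be a QBF with $\phi_1\in\cC$ and $\phi_2$ in CNF. The set of variables of $\phi_2$ is a \emph{clause covering backdoor} (CC-backdoor) of $\Phi$ into $\cC$. We write $\EV{\cC}$ for the problem of deciding whether such a formula is true, parameterized by the size $k$ of the backdoor.
\end{definition}

They solved the problem in $O^*(2^k)$ time for 2-CNF and affine formulas. They also proved W[1]-hardness for 3-Horn formulas and for the \emph{implicative hitting set-bounded} class \EN, which allows implications, unit clauses and negative clauses of any length. Their main theorem says that every finite Boolean constraint language is FPT, W[1]-hard, or equivalent to $d$-\EN{} for some $d\ge3$, where $d$ bounds the length of the negative clauses. The complexity of the third case was left as the main open problem.

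We prove that $\EV{\dEN}$ is FPT for every $d$, and we determine its dependence on $k$ almost exactly. This dependence changes sharply with $d$, as the following table shows. Polynomial factors are omitted, and the middle column lists running times ruled out by the \emph{exponential-time hypothesis} (ETH).

\begin{center}
\begin{tabular}{llll}
\toprule
Base class & Algorithm & Lower bound & Status in \cite{CC}\\
\midrule
$3$-\EN & $2^{O(k\log k)}$ & no $2^{o(k\log k)}$ & open\\
$4$-\EN & $2^{O(k^2\log k)}$ & no $2^{o(k^2)}$ & open\\
$d$-\EN, $d\ge5$ & $2^{2^{O(k)}}$ & no $2^{2^{o(k)}}$ & open\\
\EN & $|\Phi|^{O(k)}$ & & W[1]-hard\\
$3$-\HORN & & PSPACE-hard for $k=3$ & W[1]-hard\\
\bottomrule
\end{tabular}
\end{center}

The algorithm (Section~\ref{sec:alg}) rests on a postponement argument. The universal player sets a variable to $0$ only to deprive his opponent of a backdoor option. If he will have many later chances to do the same, then he can wait. Hence all but a bounded number of universal variables can be fixed to $1$. Earlier algorithms that shrink the universal part of a formula need either few existential variables~\cite{Few} or a set of universal variables with a small neighbourhood~\cite{Strong}. We have neither, and must account for the \emph{times} at which the existential player gives up her options. We do so by induction on the number of options, using representative families~\cite{Marx} in each step.

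For the lower bounds (Section~\ref{sec:lower}) we show that these times can carry a great deal of information. With clauses of arity five, a backdoor of size $O(\log\log M)$ suffices to simulate a negative clause of length $M$. The outline follows Grigorjew and Lampis~\cite{GL}: the universal player echoes a choice of the existential player, and his honesty is checked recursively. They make the choice with $\log M$ existential bits. We make it by timing, at a constant cost per level of recursion.

Finally, we show in Section~\ref{sec:horn} that a single positive clause of length three makes Horn formulas PSPACE-hard. Hardness for \emph{some} constant backdoor size can also be deduced from~\cite{Strong}; we give a short direct proof. Section~\ref{sec:class} combines the results into a dichotomy between FPT and PSPACE-completeness at $k\le5$.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and take logarithms to base two.

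\subsection{Clauses and Quantified Formulas}

A clause is \emph{negative} if all its literals are negative, and \emph{Horn} if at most one is positive. The class \EN{} consists of conjunctions of negative clauses, positive unit clauses and implications $(u\to v)$. The classes $d$-\EN{} and $d$-\HORN{} restrict clauses to at most $d$ literals. Complementing every variable turns \EN{} into its \emph{dual} \EP{} and preserves truth and backdoor size, so all our results also hold for the dual classes.

We view a QBF as a game in which the variables are assigned in prefix order. The \emph{existential player} (she) wins if the matrix is satisfied, and otherwise the \emph{universal player} (he) wins. The formula is true exactly when she has a winning strategy. A variable \emph{precedes} another if it is quantified strictly earlier. Formulas with free variables are \emph{equivalent} if they agree under every assignment to those variables.

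\subsection{Parameterized Complexity and Set Pairs}

A problem is FPT if it can be solved in time $f(k)\cdot|\Phi|^{O(1)}$ for a computable $f$, and we abbreviate this bound as $O^*(f(k))$. The arity $d$ is always a constant. By the sparsification lemma~\cite{IPZ}, the ETH implies that 3-SAT with $N$ variables and $O(N)$ clauses cannot be solved in time $2^{o(N)}$. We also need the skew version of Bollob\'as's inequality.

\begin{theorem}[Frankl~\cite{Frankl}]\label{thm:frankl}
Let $(A_1,B_1),\dots,(A_r,B_r)$ be pairs of sets with $|A_i|\le a$, $|B_i|\le b$ and $A_i\cap B_i=\emptyset$ for all $i$. If $A_i\cap B_j\ne\emptyset$ whenever $i<j$, then $r\le\binom{a+b}{a}$.
\end{theorem}

\section{Backdoors into \texorpdfstring{\EN}{IHSB}}\label{sec:alg}

We first translate the formula into a game in which the existential player only maintains a shrinking set of options. We then show that few rounds of this game matter.

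\begin{example}
Consider
\[
\exists x\,\forall y\,\exists a\,\exists b.\ (a\to x)\land(b\to y)\land(\neg a\lor\neg x\lor\neg y)\land(a\lor b),
\]
with backdoor $\{a,b\}$. The only reason to play $x=1$ is to keep the option $a$, and the only reason to play $y=0$ is to destroy the option $b$. The existential player wins by playing $x=1$ and choosing between $a$ and $b$ after seeing $y$. She loses if she commits to either option in advance.
\end{example}

\subsection{The Guard Game}

\begin{definition}
A \emph{guard game} $\cG$ consists of a finite set $G$ of \emph{guards}, sets $\tau_1,\dots,\tau_n\subseteq G$, a family $\Theta$ of subsets of $G$, and a family $\cE$ of \emph{edges}. An edge is a set of \emph{events}. There are \emph{universal events} $y_i$ for $i\in[n]$ and \emph{guard events} $(g,i)$ for $g\in G$ and $0\le i\le n$. In both cases $i$ is the \emph{level} of the event. The \emph{width} of $\cG$ is the largest size of an edge.

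In round $0$ the existential player chooses $S_0\subseteq G$. In round $i\in[n]$ the universal player chooses $y_i\in\{0,1\}$, and she then chooses $S_i\subseteq S_{i-1}$. If $y_i=0$, then $S_i$ must be disjoint from $\tau_i$.

The event $y_i$ \emph{occurs} if $y_i=1$, and $(g,i)$ occurs if $g\in S_i$. An edge is \emph{complete} if all its events occur. The existential player wins if $S_n\in\Theta$ and no edge is complete.
\end{definition}

\begin{lemma}\label{lem:game}
For every instance $\Phi$ of $\EV{\EN}$ there is a guard game with $2k+1$ guards which the existential player wins if and only if $\Phi$ is true. If $\phi_1\in\dEN$ with $d\ge2$, then the game has width at most $d$ and can be built in polynomial time, with $\Theta$ given by a CNF formula.
\end{lemma}

\begin{proof}
\emph{Preprocessing.} Add innermost existential variables $g_0$ and $b^+,b^-$ for each backdoor variable $b$. These form the set $G$. Add the clauses $(b^+\to b)$ and $(\neg b^-\lor\neg b)$, and replace each positive unit clause $(v)$ of $\phi_1$ by $(g_0\to v)$. Replace $\phi_2$ by the formula $\theta$ obtained by writing $b^+$ for each literal $b$, writing $b^-$ for each literal $\neg b$, and adding the clause $(g_0)$. Since $\theta$ is monotone, truth is preserved. The matrix now consists of $\theta$, implications and negative clauses, and no implication enters a guard.

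Write $u\leadsto v$ if a path of implications, possibly empty, leads from $u$ to $v$. For every universal variable $y$ and every variable $v$ preceding $y$:
\begin{itemize}
\item[(P1)] if $v\leadsto y$, add the clause $(\neg v)$;
\item[(P2)] if $y\leadsto v$, add the clause $(g_0\to v)$.
\end{itemize}
This is universal reduction~\cite{KKF}. A winning existential strategy satisfies the new clauses, because otherwise a suitable value of $y$ would defeat it. The new implications start at $g_0$, so they create no further pairs $(v,y)$.

\emph{The game.} Write the prefix as $\exists X_0\forall y_1\exists X_1\cdots\forall y_n\exists X_n$, where blocks may be empty and $G\subseteq X_n$. The variable $y_i$ and the variables in $X_i$ have \emph{level} $i$. Let $\tau_i=\{g\in G: g\leadsto y_i\}$, and let $\Theta$ be the set of models of $\theta$. The \emph{sources} of a variable $v$ are the events $y_j$ with $y_j\leadsto v$, and the events $(g,j)$ such that $g\leadsto u\leadsto v$ for some $u\in X_j$. For each negative clause, every choice of one source for each of its variables gives an edge. The bounds on width and time follow.

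Suppose that she wins the formula. In the guard game she runs her winning strategy, and lets $S_i$ consist of those $g$ for which every variable $v$ of level at most $i$ with $g\leadsto v$ has value $1$. These moves are legal. The final assignment satisfies all implications, so $S_n$ is the set of true guards, and every variable with an occurring source has value $1$. Thus $S_n\in\Theta$, and a complete edge would give a falsified negative clause. So she wins the game.

Conversely, suppose that she wins the game. In the formula she runs her winning strategy, and sets $v\in X_i$ to $1$ exactly when a source of $v$ of level at most $i$ occurs. We claim that, at the end, a variable has value $1$ if and only if one of its sources occurs. Only the ``if'' direction needs proof.

Let $v$ have level $i$, and let $a$ be an occurring source of $v$ of level $j$. Then $a$ is a source of a variable $u\leadsto v$, where $u=y_j$ if $a=y_j$, and $u\in X_j$ otherwise. There are three cases.
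\begin{enumerate}
\item The variable $v$ is existential and $j\le i$, or $v=u=y_j$. Then $v=1$ by definition.
\item The variable $v$ is universal and $u$ precedes it. By (P1), $\{a\}$ is an edge. It is complete, which is impossible.
\item Otherwise $v$ precedes $u$, so $i\le j$. Some guard $g\in S_j$ satisfies $g\leadsto v$. This is clear if $a$ is a guard event. If $a=y_j$, take $g_0$, using (P2) and $g_0\in S_n$. Hence $g\in S_i$. If $v\in X_i$, then $(g,i)$ is an occurring source of $v$ of level $i$. If $v=y_i$, then $g\in S_i\cap\tau_i$ forces $y_i=1$.
\end{enumerate}
This proves the claim. Sources are inherited along implications, so all implications hold. The negative clauses hold because no edge is complete. Finally, $\theta$ holds because the only source of a guard $g$ is $(g,n)$.
\end{proof}

Call a guard game \emph{anchored} if every nonempty edge contains a guard event of level $n$. The next lemma determines the arity at which the running time becomes doubly exponential.

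\begin{lemma}\label{lem:anchor}
A guard game can be made anchored in polynomial time by changing only its edges, without changing the winner or increasing the width.
\end{lemma}

\begin{proof}
First delete from each edge the universal events whose level exceeds that of every guard event in the edge. This can only help the universal player. If he wins the new game, then he wins the old one: he follows the same strategy, and plays only $1$ once a shortened edge is complete.

Every nonempty edge now has a guard event $(g,t)$ of maximum level among its events. Choose one in each edge and replace it by $(g,n)$. This can only help the existential player. Suppose that she wins the new game. In the old game she simulates her strategy, obtaining sets $S_i'$, and plays $S_i=S_i'\setminus D_i$. Here $D_i$ is the set of guards $g$ for which some edge has chosen event $(g,t)$ with $t\le i$, and all its other events occur in the simulation. She knows $D_i$ in round $i$, and these sets increase, so her moves are legal.

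No new edge is complete in the simulation, so $D_n\cap S_n'=\emptyset$ and $S_n=S_n'\in\Theta$. Suppose that an old edge with chosen event $(g,t)$ is complete in the real play. Its other events then occur in the simulation, so $g\in D_t$. This contradicts $g\in S_t$.
\end{proof}

\subsection{Postponing Zeros}

For $Y\subseteq[n]$, let $\cG[Y]$ be the game $\cG$ with two restrictions.
\begin{itemize}
\item In a round $i\in[n]\setminus Y$, the moves are $y_i=1$ and $S_i=S_{i-1}$.
\item In a round $i\in Y$, the move $y_i=0$ is allowed only if $\tau_i\cap S_{i-1}\ne\emptyset$.
\end{itemize}
If there are $\kappa$ guards, then a play of $\cG[Y]$ has at most $\kappa$ zeros. It is determined by the positions of these zeros and by the round, if any, in which each guard is first absent. Consequently,
\begin{equation}\label{eq:plays}
\cG[Y]\text{ has at most }(|Y|+2)^{2\kappa}\text{ plays.}
\end{equation}

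Fix $d\ge3$ and define the following function, which is nondecreasing in both arguments:
\[
h(\kappa,m)=d\binom{\kappa+d}{d}\,\kappa^2\,\bigl(\kappa(m+1)+1\bigr)^{d-3}.
\]
We show that a win in a small restricted game tolerates additional zeros almost everywhere.

\begin{lemma}\label{lem:robust}
Let $\cG$ be anchored, with width at most $d$ and at most $\kappa$ guards. Suppose that the universal player wins $\cG[Y]$, where $|Y|\le m$. Then there is $C\subseteq[n]$ with $|C|\le h(\kappa,m)$ such that, for every $Z\subseteq[n]\setminus C$, he has a winning strategy in $\cG$ which plays $0$ in every round of $Z$.
\end{lemma}

\begin{proof}
Split $\{0,\dots,n\}$ into intervals whose left endpoints are the elements of $Y\cup\{0\}$. Put $(g,i)$ and $(g,i')$ in the same \emph{class} if $i$ and $i'$ lie in the same interval. There are at most $\kappa(m+1)$ classes. In a play of $\cG[Y]$, either all events of a class occur or none does.

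\emph{Choosing $C$.} For an edge $e$, let $U(e)=\{i:y_i\in e\}$. If $U(e)\ne\emptyset$, choose a guard event of level $n$ in $e$ as its \emph{anchor}. Choose another guard event as its \emph{pivot}; if there is none, the anchor also serves as pivot. At most $d-3$ guard events remain. The \emph{signature} of $e$ consists of the guard of the anchor, the guard of the pivot, and the set of classes of the remaining guard events. There are at most $\kappa^2(\kappa(m+1)+1)^{d-3}$ signatures.

For each signature, list its edges by nondecreasing level of the pivot. If $e'$ comes before $e$ in a list, then in every play of $\cG[Y]$,
\begin{equation}\label{eq:dom}
\text{if all guard events of $e$ occur, then all guard events of $e'$ occur.}
\end{equation}
Scan each list. \emph{Mark} $e$ if some set of at most $\kappa$ rounds is disjoint from $U(e)$ but meets $U(e')$ for every previously marked $e'$ in that list. By Theorem~\ref{thm:frankl}, each list has at most $\binom{\kappa+d}{d}$ marked edges. Let $C$ be the union of $U(e)$ over all marked edges. Then $|C|\le h(\kappa,m)$.

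We claim that a play of $\cG[Y]$ with a complete edge $e$ has a complete edge $e'$ with $U(e')\subseteq C$. This is clear if $U(e)=\emptyset$ or $e$ is marked. Otherwise let $D$ be the set of rounds in which $0$ was played. Then $|D|\le\kappa$ and $D\cap U(e)=\emptyset$. As $e$ was not marked, $D$ is disjoint from $U(e')$ for an earlier marked $e'$ in its list. By~\eqref{eq:dom}, $e'$ is complete.

\emph{The strategy.} While playing $\cG$, the universal player maintains a shadow play $(y_i',S_i')$ of $\cG[Y]$ that follows his winning strategy. In round $i$ he plays $0$ if $y_i'=0$ or $i\in Z$, and otherwise he plays $1$. When the real play finishes an interval $\{l,\dots,r\}$, he records $S_l'=\dots=S_r'=S_r$. If $r<n$, then $r+1\in Y$ and his strategy supplies $y_{r+1}'$.

The shadow moves are legal: the sets decrease, and $y_l'=0$ implies $y_l=0$, so $S_r\cap\tau_l=\emptyset$. Moreover, $S_i'\subseteq S_i$ for all $i$, $S_n'=S_n$, and $y_i'=y_i$ for $i\in C$. He wins the shadow play. Thus either $S_n\notin\Theta$, or the shadow play has a complete edge $e'$ with $U(e')\subseteq C$. Such an edge is also complete in the real play.
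\end{proof}

Set $m_0=h_0=0$, and for $\kappa\ge1$ set
\[
h_\kappa=h(\kappa-1,m_{\kappa-1}),\qquad m_\kappa=\kappa(h_\kappa+1).
\]

\begin{lemma}\label{lem:postpone}
Let $\cG$ be anchored, with width at most $d$ and at most $\kappa$ guards. Let $Y$ be the set of rounds $i$ for which some $g\in\tau_i$ belongs to at most $h_\kappa$ of the sets $\tau_{i+1},\dots,\tau_n$. Then $|Y|\le m_\kappa$, and $\cG$ and $\cG[Y]$ have the same winner.
\end{lemma}

\begin{proof}
Each guard contributes at most $h_\kappa+1$ rounds to $Y$, which gives the size bound. If the universal player wins $\cG[Y]$, then he wins $\cG$ by Lemma~\ref{lem:robust} with $Z=\emptyset$.

We prove the converse by induction on $\kappa$. It suffices to show that whenever $y_i=0$ is a winning move in a position of $\cG$ but violates the restrictions, the move $y_i=1$ also wins. He then has a winning strategy in $\cG$ obeying the restrictions, and it wins $\cG[Y]$.

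If $\tau_i\cap S_{i-1}=\emptyset$, then both moves leave the existential player the same choices, and $y_i=1$ only makes one more event occur. This also settles $\kappa=0$. So assume that $\tau_i\cap S_{i-1}\ne\emptyset$ and $i\notin Y$.

The continuation after $y_i=0$ is a guard game $\cG'$ with guard set $G'=S_{i-1}\setminus\tau_i$. Its rounds are $i,\dots,n$, with the choice of $S_i$ as the initial round. We restrict $\Theta$ and the sets $\tau_l$ to $G'$. We discard all edges containing a past event that did not occur, or an event $(g,l)$ with $l\ge i$ and $g\notin G'$. From the other edges we delete the past events. The game $\cG'$ is anchored, has width at most $d$ and at most $\kappa-1$ guards, and is won by the universal player.

By induction he wins $\cG'[Y']$ for some $Y'$ with $|Y'|\le m_{\kappa-1}$. Apply Lemma~\ref{lem:robust} to obtain a set $C$ with $|C|\le h_\kappa$. Since $i\notin Y$, each $g\in\tau_i$ belongs to more than $h_\kappa$ later sets $\tau_l$. We can therefore choose a round $l_g>i$ outside $C$ with $g\in\tau_{l_g}$. The lemma gives a winning strategy $\sigma$ for $\cG'$ which plays $0$ in all the rounds $l_g$.

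Now let him play $y_i=1$ and follow $\sigma$, reporting each subsequent set $S_l$ to $\sigma$ as $S_l\setminus\tau_i$. The reported moves are legal in $\cG'$. They describe a play of $\cG$ with $y_i=0$ which he wins. The zeros in the rounds $l_g$ ensure that $S_n\cap\tau_i=\emptyset$, so the real and reported plays have the same final set. Every event occurring in the reported play also occurs in the real play. Hence he wins the real play.
\end{proof}

\begin{theorem}\label{thm:alg}
$\EV{\dEN}$ is FPT for every $d\ge3$. It is solvable in time $O^*(2^{O(k\log k)})$ for $d=3$, in time $O^*(2^{O(k^2\log k)})$ for $d=4$, and in time $O^*(2^{2^{O(k)}})$ for every fixed $d\ge5$.
\end{theorem}

\begin{proof}
Build an anchored game $\cG$ with $\kappa=2k+1$ guards by Lemmas~\ref{lem:game} and~\ref{lem:anchor}. Compute the set $Y$ of Lemma~\ref{lem:postpone} and evaluate the game tree of $\cG[Y]$. By~\eqref{eq:plays} this takes time $O^*(2^{2\kappa\mu_\kappa})$, where $\mu_\kappa=\log(m_\kappa+2)$. The definition of $m_\kappa$ gives a constant $c=c(d)$ with
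\[
\mu_\kappa\le c\log(\kappa+2)+(d-3)\,\mu_{\kappa-1},\qquad \mu_0=1.
\]
Thus $\mu_\kappa$ is $O(\log\kappa)$ for $d=3$, $O(\kappa\log\kappa)$ for $d=4$, and $2^{O(\kappa)}$ for $d\ge5$.
\end{proof}

The same game gives an upper bound when the arity is unbounded.

\begin{proposition}\label{prop:xp}
$\EV{\EN}$ is solvable in time $|\Phi|^{O(k+1)}$.
\end{proposition}

\begin{proof}
Take the game $\cG$ of Lemma~\ref{lem:game} and let $Y=[n]$. A zero with $\tau_i\cap S_{i-1}=\emptyset$ never helps, so $\cG$ and $\cG[Y]$ have the same winner. Evaluate $\cG[Y]$ using~\eqref{eq:plays}. There is no need to list the edges: some edge is complete exactly when, in some negative clause, every variable has an occurring source.
\end{proof}

\section{Lower Bounds for Bounded Arity}\label{sec:lower}

Our aim is to express one long negative clause using short clauses and a small backdoor. We use two simple gadgets.

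A \emph{flag} for a set $A$ of variables is an existential variable $f(A)$ quantified after $A$. It comes with a second such variable $e$, the implications $(e\to a)$ for $a\in A$, and the backdoor clause $(e\lor f(A))$. The flag can always be set to $1$, and it can be set to $0$ exactly when every variable in $A$ is $1$.

A \emph{zero test} for a family $\cF$ of sets of variables consists of innermost existential variables $w_F$ for $F\in\cF$, the implications $(a\to w_F)$ for $a\in F$, and the negative clause $\bigvee_{F\in\cF}\neg w_F$. It can be satisfied exactly when some $F\in\cF$ is \emph{all zero}, that is, all its variables are $0$.

\begin{definition}
A \emph{selector of order $s$} consists of domains $[m_1],\dots,[m_p]$, where $p\ge s$, and tables $T_i\subseteq\prod_{j\in J_i}[m_j]$ for $i\in[c]$, where $c\ge1$ and $J_i\subseteq[p]$. A \emph{solution} is a tuple $t\in\prod_{j\in[p]}[m_j]$ whose restriction to $J_i$ lies in $T_i$ for all $i$. We require that for all distinct solutions $t,t'$ there is $j\le s$ with $t_j'>t_j$. The \emph{size} of the selector is $1+2\sum_jm_j+\sum_i|T_i|$.
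\end{definition}

A selector with many solutions and small size lets us shorten a clause.

\begin{lemma}\label{lem:shorten}
Consider a selector of order $s$ and size $L$ with solution set $\cS$, and let $q\ge1$. Every negative clause $K$ of length at most $q|\cS|$ is equivalent to a formula $\cQ.(\psi_1\land\psi_2\land K')$, where $\psi_1\in(s+2)$-\EN, the CNF formula $\psi_2$ has $4p+q+3$ variables, and $K'$ is a negative clause of length $L$. The formula can be built in time polynomial in $L+q|\cS|$, given $\cS$ and constant $p,c$.
\end{lemma}

\begin{proof}
Repeating variables if needed, write $K=\bigvee_{t\in\cS,\,b\in[q]}\neg v_{t,b}$. For each $j\in[p]$ in turn, the prefix contains the block
\[
\exists x^j_1\,\exists x^j_2\,\forall y^j_1\,\exists x^j_3\,\forall y^j_2\cdots\exists x^j_{m_j+1}\,\forall y^j_{m_j},
\]
and we add the unit clauses $(x^j_1)$ and $(\neg x^j_{m_j+1})$. Next come $\forall z_1\cdots\forall z_c$ and $\exists g_0\cdots\exists g_q$. Add the backdoor clause $(g_0\lor\dots\lor g_q)$ and, for all $t\in\cS$ and $b\in[q]$, the clause
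\begin{equation}\label{eq:hard}
(\neg g_b\lor\neg x^1_{t_1}\lor\dots\lor\neg x^s_{t_s}\lor\neg v_{t,b}).
\end{equation}
Add flags for the sets $X^j=\{x^j_u:u\in[m_j]\}$, $Y^j=\{y^j_u:u\in[m_j]\}$ and $Z=\{z_1,\dots,z_c\}$. Finish with a zero test for the following sets:
\begin{itemize}
\item[(F1)] $\{f(Z)\}$, and $\{f(Y^j)\}$ for $j\in[p]$;
\item[(F2)] $\{f(X^j),y^j_u\}$ for $j\in[p]$ and $u<m_j$;
\item[(F3)] $\{x^j_u,y^j_u\}$ for $j\in[p]$ and $u\le m_j$;
\item[(F4)] $\{g_0,z_i\}\cup\{y^j_{t_j}:j\in J_i\}$ for $i\in[c]$ and $t\in T_i$.
\end{itemize}
There are $L$ such sets, and $K'$ is the negative clause of the test. The backdoor consists of $g_0,\dots,g_q$ and two variables for each of the $2p+1$ flags.

\emph{Suppose that $K$ is false.} We may assume that the existential player respects the unit clauses. In block $j$, let $t_j$ be the least index with $x^j_{t_j+1}=0$. The universal player sets $y^j_{t_j}=0$ and all other $y^j_u$ to $1$. The order of the prefix allows this. If $t=(t_1,\dots,t_p)$ violates a table, let $T_i$ be such a table, and otherwise let $i=1$. He sets $z_i=0$ and the rest of $Z$ to $1$.

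Assume that all clauses other than $K'$ are satisfied. The flags in (F1) must be $1$. If $t_j<m_j$, then $X^j$ contains a zero, so no set in (F2) is all zero. The same holds for (F3), because $x^j_{t_j}=1$. If a set in (F4) is all zero, then $t$ satisfies $T_i$, and so $t$ is a solution. But then~\eqref{eq:hard} forces $g_1=\dots=g_q=0$, and hence $g_0=1$, a contradiction. Thus $K'$ is false.

\emph{Suppose that $v_{t,b}=0$ for some $t,b$.} In block $j$ the existential player sets $x^j_u=1$ for $u\le t_j$. For $t_j<u\le m_j$, she sets $x^j_u=1$ exactly when one of $y^j_1,\dots,y^j_{t_j-1}$ is $0$. She has seen these variables by then. She sets $x^j_{m_j+1}=0$, and at the end she sets each flag to $0$ whenever possible.

If $y^j_u=0$ for some $u<t_j$, then all of $X^j$ is $1$ and a set in (F2) is all zero. If this does not happen in block $j$, but $y^j_u=0$ for some $u>t_j$, then a set in (F3) is all zero. If some $Y^j$ or $Z$ contains no zero, then a set in (F1) is all zero. In each of these cases she wins with $g_0=1$ and $g_1=\dots=g_q=0$.

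In the remaining case, $y^j_{t_j}=0$ for all $j$, $x^j_u=1$ exactly when $u\le t_j$, and some $z_i$ is $0$. She sets $g_b=1$ and the other $g$-variables to $0$. Since $t$ is a solution, a set in (F4) is all zero. The clause~\eqref{eq:hard} for $(t,b)$ holds because $v_{t,b}=0$. The clause for $(t',b)$ with $t'\ne t$ holds because $t_j'>t_j$ for some $j\le s$, so that $x^j_{t_j'}=0$. The other clauses~\eqref{eq:hard} hold by their first literal.
\end{proof}

\begin{lemma}\label{lem:long}
A negative clause of length $M\ge4$ can be converted in polynomial time into an equivalent formula $\cQ.(\psi_1\land\psi_2)$ with $\psi_1\in\dEN$, where the number of variables of the CNF formula $\psi_2$ is $O(\sqrt M)$ for $d=3$, $O(\log M)$ for $d=4$, and $O(\log\log M)$ for $d=5$.
\end{lemma}

\begin{proof}
For $d=3$ we use a grid encoding as in~\cite{GL}. Let $r=\lceil\sqrt M\rceil$ and write the clause as $\bigvee_{i,j\in[r]}\neg v_{i,j}$. It is equivalent to
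\[
\exists a_1\cdots\exists a_r\,\exists b_1\cdots\exists b_r.\ \bigwedge_{i,j}(\neg a_i\lor\neg b_j\lor\neg v_{i,j})\land\Bigl(\bigvee_ia_i\Bigr)\land\Bigl(\bigvee_jb_j\Bigr).
\]

For $d=4$ and $d=5$ we apply Lemma~\ref{lem:shorten} repeatedly to the remaining long clause, appending the new quantifiers to the prefix. Once the clause has constant length, we move it into the backdoor. Each step will add $O(1)$ backdoor variables, so it remains to bound the number of steps. For $a\in[r]$, write $\bar a=r+1-a$.

For $d=4$, take two domains $[r]$ and the table $\{(a,\bar a):a\in[r]\}$. This is a selector of order two with $r$ solutions and size at most $6r$. With $q=24$ and $r=\lceil M/24\rceil$, the new length is at most $M/2$ whenever $M\ge24$. Thus $O(\log M)$ steps suffice.

For $d=5$, write $\langle a,b\rangle=(a-1)r+b$. Take three domains $[r^2]$ followed by three domains $[r]$. Use three tables, each with $r^2$ tuples, expressing
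\[
t_1=\langle t_4,t_5\rangle,\qquad t_2=\langle\bar t_4,t_6\rangle,\qquad t_3=\langle\bar t_5,\bar t_6\rangle.
\]
There are $r^3$ solutions, and the size is at most $16r^2$. To see that this is a selector of order three, let $t,t'$ be solutions with $t_j'\le t_j$ for $j=1,2,3$. The first two inequalities give $t_4'=t_4$, and hence $t_5'\le t_5$ and $t_6'\le t_6$. The third then gives $t_5'=t_5$, and finally $t_6'=t_6$. So $t'=t$. With $q=1$ and $r=\lceil M^{1/3}\rceil$, the new length is at most $64M^{2/3}$, which is at most $M^{3/4}$ for large $M$. Thus $O(\log\log M)$ steps suffice.
\end{proof}

\begin{theorem}\label{thm:lower}
Unless the ETH fails, $\EV{\dEN}$ cannot be solved in time $O^*(2^{o(k\log k)})$ for $d=3$, in time $O^*(2^{o(k^2)})$ for $d=4$, or in time $O^*(2^{2^{o(k)}})$ for $d\ge5$.
\end{theorem}

\begin{proof}
Let $\chi$ be a 3-CNF formula with $N$ variables and $O(N)$ clauses. Split the variables into $\ell$ groups of size at most $\lceil N/\ell\rceil$. For each group $i$, introduce a set $Y_i$ of universal variables, one for each assignment to the group, and a flag $f(Y_i)$. Let $\cF$ contain all singletons $\{f(Y_i)\}$. For each clause of $\chi$, and each choice of assignments to the at most three groups meeting it that falsifies the clause, let $\cF$ also contain the set of the corresponding universal variables. Add a zero test for $\cF$. Its negative clause has length
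\[
M\le\ell+O(N)\cdot2^{3\lceil N/\ell\rceil}.
\]

If $\chi$ has a model, the universal player sets exactly the $\ell$ variables describing it to $0$. Then no member of $\cF$ can be all zero. Suppose instead that $\chi$ is unsatisfiable. If some $Y_i$ contains no zero, its flag can be set to $0$. Otherwise, choosing one zero from each $Y_i$ describes an assignment. It falsifies a clause, so a member of $\cF$ is all zero. Hence the formula is false exactly when $\chi$ is satisfiable.

Replace the long clause using Lemma~\ref{lem:long}, and choose $\ell$ as follows.
\begin{itemize}
\item For $d=3$, take $\ell=\lceil6N/\log N\rceil$. Then $M=O(N^{3/2})$ and $k=O(\ell+\sqrt M)=O(N/\log N)$.
\item For $d=4$, take $\ell=\lceil\sqrt N\rceil$. Then $M=2^{O(\sqrt N)}$ and $k=O(\ell+\log M)=O(\sqrt N)$.
\item For $d\ge5$, take $\ell=\lceil\log N\rceil$. Then $M=2^{O(N/\log N)}$ and $k=O(\ell+\log\log M)=O(\log N)$.
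\end{itemize}
In each case the formula is built in time $2^{o(N)}$, and an algorithm with the stated running time would decide $\chi$ in time $2^{o(N)}$.
\end{proof}

\section{Intractability: Backdoors to Horn}\label{sec:horn}

Eriksson et al.~\cite{CC} asked whether $\EV{3\text{-}\HORN}$ is NP-hard for a constant backdoor size. A positive answer is implicit in~\cite{Strong}, whose results imply PSPACE-hardness for quantified disjunctions $H_1\lor\dots\lor H_c$ of a constant number of Horn formulas. Indeed, such a disjunction is equivalent to $\exists b_1\cdots\exists b_c.\,(\bigvee_ib_i)\land\bigwedge_i(b_i\to H_i)$, and each $b_i\to H_i$ is Horn. Here is a direct reduction with a backdoor of size three.

\begin{theorem}\label{thm:horn}
$\EV{3\text{-}\HORN}$ is PSPACE-complete even if $\phi_2$ is a single clause $(b_0\lor b_1\lor b_2)$. Under this restriction it is NP-hard for prefixes with three blocks $\exists\forall\exists$.
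\end{theorem}

\begin{proof}
Membership in PSPACE is clear. Let $\cQ.\chi$ be a QBF with a CNF matrix over $x_1,\dots,x_n$. Add innermost existential variables $x_1',\dots,x_n'$, replace every positive literal $x_j$ by $\neg x_j'$, and add the clauses $(x_j\lor x_j')$. Truth is preserved, and all other clauses are now negative.

Write $P_j=\bigwedge_{i\ne j}y_i$. We claim that $\bigwedge_j(x_j\lor x_j')$ is equivalent to
\begin{multline*}
\forall y_1\cdots\forall y_n\,\exists b_0\,\exists b_1\,\exists b_2.\ (b_0\lor b_1\lor b_2)\land{}\\
\bigwedge_j\bigl[(b_0\land P_j\to y_j)\land(b_1\land P_j\to x_j)\land(b_2\land P_j\to x_j')\bigr].
\end{multline*}
If no $y_j$ is $0$, or at least two are, then $(b_0,b_1,b_2)=(1,0,0)$ satisfies the matrix. If $y_j$ is the only zero, then $P_j$ is true, every other $P_i$ is false, and $b_0$ must be $0$. The matrix is then satisfiable exactly when $x_j\lor x_j'$ holds. This proves the claim.

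After this substitution, only $(b_0\lor b_1\lor b_2)$ is not Horn. While a Horn clause $(\neg u\lor\neg v\lor C)$ has more than three literals, replace it by $(\neg u\lor\neg v\lor w)\land(\neg w\lor C)$ for a fresh innermost existential variable $w$. If $\cQ$ is purely existential, the final prefix has the form $\exists\forall\exists$.
\end{proof}

\section{The Full CC-Classification}\label{sec:class}

A \emph{constraint language} $\Gamma$ is a set of Boolean relations, and $\EV{\Gamma}$ is the evaluation problem in which $\phi_1$ is a conjunction of constraints over $\Gamma$. An operation \emph{preserves} $\Gamma$ if every relation in $\Gamma$ is closed under applying it coordinatewise. Let $\Gamma^+=\Gamma\cup\{\{(0)\},\{(1)\}\}$. We say that $\Gamma^+$ \emph{defines} a relation if the relation is expressible by an existentially quantified conjunction of equalities and constraints over $\Gamma^+$. We use the ternary majority operation, the minority operation $x\oplus y\oplus z$, and
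\[
\alpha(x,y,z)=x\land(y\lor z),\qquad\beta(x,y,z)=x\land(y\lor\neg z).
\]
The dual of $\alpha$ is $x\lor(y\land z)$.

The following facts come from Post's lattice and its Galois correspondence with definable relations~\cite{Blocks}, together with the plain bases of Creignou, Kolaitis and Zanuttini~\cite{CKZ}. In the usual notation, the clone of $\Gamma^+$ is $S_{10}^d$ in~(b), and is $E_2$, $V_2$ or $I_2$ in~(c).

\begin{proposition}\label{prop:post}
Let $\Gamma$ be a finite Boolean constraint language.
\begin{enumerate}
\item[(a)] If majority preserves $\Gamma$, its relations are conjunctions of clauses of arity at most two. If minority does, they are conjunctions of linear equations. If $\beta$ does, they are conjunctions of negative clauses, positive unit clauses and equalities.
\item[(b)] If $\alpha$ preserves $\Gamma$ but neither majority nor $\beta$ does, then there is $d\ge3$ such that every relation of $\Gamma$ is a conjunction of $d$-\EN{} clauses and $\Gamma^+$ defines every such clause.
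\item[(c)] If none of majority, minority, $\alpha$ and the dual of $\alpha$ preserves $\Gamma$, then $\Gamma^+$ defines every Horn clause or every dual Horn clause.
\end{enumerate}
\end{proposition}

We next adapt the algebraic reductions of~\cite{CC}, keeping track of the backdoor size.

\begin{lemma}\label{lem:transfer}
Let $\cC$ be $d$-\EN{} or $3$-\HORN. If $\Gamma^+$ defines every clause of $\cC$, then $\EV{\cC}$ reduces to $\EV{\Gamma}$ in polynomial time, increasing $k$ by at most two.
\end{lemma}

\begin{proof}
Add existential variables $c_0,c_1$ and backdoor clauses $(\neg c_0)$ and $(c_1)$. Rewrite the unit clauses $(v)$ and $(\neg v)$ of $\phi_1$ as $(c_1\to v)$ and $(v\to c_0)$.

Fix a definition for each of the finitely many remaining clause types, and remove by substitution every equality involving a quantified variable. A clause on at least two distinct variables forces no variable to be constant and no two variables to be equal. Hence no nontrivial equality remains, and constant constraints apply only to quantified variables. Replace those variables by $c_0$ or $c_1$ and delete the constant constraints. Finally, substitute the definitions for the clauses of $\phi_1$, placing their fresh existential variables last in the prefix.
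\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\Gamma$ be a finite Boolean constraint language.
\begin{enumerate}
\item If $\Gamma$ is preserved by majority, minority, $x\land(y\lor z)$ or $x\lor(y\land z)$, then $\EV{\Gamma}$ is FPT. More precisely, either it is solvable in time $O^*(2^k)$, or the bounds of Theorems~\ref{thm:alg} and~\ref{thm:lower} for some $d\ge3$ both hold for $\EV{\Gamma}$.
\item Otherwise, $\EV{\Gamma}$ is PSPACE-complete even when $k\le5$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue up to duality. Eriksson et al.~\cite[Sections 3--5]{CC} give $O^*(2^k)$ algorithms for 2-CNF, for linear equations, and for negative clauses with positive unit clauses. These cover the cases of Proposition~\ref{prop:post}(a) once equalities are removed. To remove an equality $u=v$ with $u$ preceding $v$, reject if $v$ is universal, and otherwise substitute $u$ for $v$. This does not increase $k$.

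Every other language in the first item falls under Proposition~\ref{prop:post}(b). Rewriting its constraints as clauses gives the upper bound of Theorem~\ref{thm:alg}, and Lemma~\ref{lem:transfer} transfers the lower bound of Theorem~\ref{thm:lower}. The second item follows from Proposition~\ref{prop:post}(c), Theorem~\ref{thm:horn} and Lemma~\ref{lem:transfer}.
\end{proof}

\section{Conclusion}

The parameterized classification of CC-backdoor evaluation is now complete for finite Boolean constraint languages. The languages left open in~\cite{CC} are all tractable, and they include cases where a doubly exponential dependence on $k$ is necessary under the ETH. Two finer questions remain.

\paragraph{Arity four.}
For $4$-\EN{} our bounds differ by a factor of $\log k$ in the exponent. Replacing the bound $m_\kappa=\kappa^{O(\kappa)}$ in Lemma~\ref{lem:postpone} by $2^{O(\kappa)}$ would close the gap.

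\paragraph{Horn with two backdoor variables.}
A backdoor of size one leaves the formula Horn, while size three gives PSPACE-completeness. We do not know the complexity for size two.

\end{document}
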